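\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
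\newcommand{\Ind}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[Bounded exponential sums with sparse coefficients]{Bounded Exponential Sums with Sparsely Supported Multiplicative Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a multiplicative function whose values have modulus $0$ or $1$. Bazin, Pylaiev and Tyrrell proved that if $\sum_{n\le x}f(n)\e(n\al)$ is bounded for some real $\al$, and the support of $f$ has positive density, then $f$ is very close to some $\chi(n)n^{it}$. We reach the same conclusion for functions that may vanish at almost every prime. It suffices that the sum of $1/p$ over the primes $p\le x$ with $f(p)\ne0$ grows faster than $\log\log\log x$. In the same generality, we give a necessary and sufficient condition for the sums to be bounded for almost all $\al$.
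\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\U$ be the unit circle and let $f:\N\to\U\cup\{0\}$ be multiplicative. With $\e(u)=e^{2\pi iu}$, put
\[
S_f(x,\al)=\sum_{n\le x}f(n)\e(n\al).
\]
For a Dirichlet character $\chi$ and real $t$, the function $\chi(n)n^{it}$ has bounded sums at every irrational $\al$. We are concerned with the converse: must a function with bounded sums resemble one of these?

The case $\al=0$ is central to Tao's solution of the Erd\H{o}s discrepancy problem \cite{TaoEDP}, and to the proofs of the Erd\H{o}s--Coons--Tao conjecture by Klurman \cite{Klu} and of Chudakov's conjecture by Klurman and Mangerel \cite{KM}. Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite[Corollary 1.5]{KMPT} showed that a completely multiplicative $f$ with bounded partial sums equals some $\chi(n)n^{it}$, provided that
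\begin{equation}\label{dense}
\sum_{p:f(p)=0}\frac1p<\infty.
\end{equation}
Bazin, Pylaiev and Tyrrell treated every $\al$ and every multiplicative $f$. Their work is the closest to ours, and we shall use the following parts of it. Throughout, $\Phi(u)=u\log(2+1/u)$ for $u>0$, and $\Phi(0)=0$.

\begin{thmA}[{\cite[Theorems 1.1 and 1.3, Proposition 5.2]{BPT}}]
Let $f:\N\to\U\cup\{0\}$ be multiplicative.
\begin{enumerate}[label=\roman*)]
\item If \eqref{dense} holds and $S_f(x,\al)$ is bounded for some $\al\in\R$, then for some $\chi$ and $t$,
\begin{equation}\label{close}
\sum_p\max_k|f(p^k)-\chi(p^k)p^{ikt}|<\infty.
\end{equation}
\item If \eqref{dense} holds and $S_f(x,\al)$ is bounded for each $\al$ in a set of positive measure, then for some $\chi$ and $t$,
\begin{equation}\label{ell1}
\sum_p\sum_{k\ge1}|f(p^k)-f(p^{k-1})\chi(p)p^{it}|<\infty.
\end{equation}
\item If $f=(\chi(n)n^{it})*h$ with $\sum_d\Phi(|h(d)|)<\infty$, then $S_f(x,\al)$ is bounded for almost all $\al$.
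\end{enumerate}
\end{thmA}

Condition \eqref{dense} says that the support of $f$ has positive density. It is needed in these papers because they begin with Tao's theorem on two-point correlations \cite{TaoCor}, which is trivial for functions of density zero. It is remarked in \cite{KMPT} that even a slight relaxation would seem to require a version of that theorem for sparse functions, uniform in the shift. The same condition appears in the recent inverse Littlewood theorem of Bazin and Klurman \cite{BK}. We shall relax it a long way, without any new information on correlations.

\subsection{Main results}
Let
\[
\PP=\{p:f(p)\neq0\},\quad \QQ=\{p:f(p)=0\},\quad
L(x)=\sum_{\substack{p\le x\\p\in\PP}}\frac1p,\quad
Z(x)=\sum_{\substack{p\le x\\p\in\QQ}}\frac1p .
\]
By Mertens' theorem,
\begin{equation}\label{mertens}
L(x)+Z(x)=\log\log x+O(1),
\end{equation}
so \eqref{dense} asks that $L(x)=\log\log x+O(1)$.

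\begin{defn}
We call $f$ \emph{thick} if at least one of the following holds:
\[
\text{(a)}\quad\limsup_{x\to\infty}\frac{L(x)}{\log\log x}>0,
\qquad\qquad
\text{(b)}\quad\lim_{x\to\infty}\frac{L(x)}{\log\log\log x}=\infty .
\]
\end{defn}

\begin{thm}\label{main}
Let $f:\N\to\U\cup\{0\}$ be a thick multiplicative function. If
\[
\sup_x|S_f(x,\al)|<\infty
\]
for some $\al\in\R$, then $f$ vanishes at only finitely many primes, and there are a Dirichlet character $\chi$ and $t\in\R$ such that
\[
\sum_p\max_k|f(p^k)-\chi(p^k)p^{ikt}|<\infty .
\]
\end{thm}

The new case is the one in which \eqref{dense} fails. There we find arbitrarily long strings of consecutive non-zero terms pointing in almost the same direction.

\begin{thm}\label{strings}
Let $f:\N\to\U\cup\{0\}$ be a thick multiplicative function with $\sum_{p:f(p)=0}1/p=\infty$. Let $\al\in\R$, $r\ge2$ and $\ep>0$. Then some interval contains exactly $r$ integers $n$ with $f(n)\ne0$, and the corresponding values $f(n)\e(n\al)$ are within $\ep$ of one another.
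\end{thm}

Our last theorem closes the gap between parts ii) and iii) of Theorem A. It is new even when $f$ never vanishes.

\begin{thm}\label{metric}
For a thick multiplicative function $f:\N\to\U\cup\{0\}$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item $S_f(x,\al)$ is bounded for each $\al$ in a set of positive measure.
\item $S_f(x,\al)$ is bounded for almost all $\al$.
\item There are a Dirichlet character $\chi$ and $t\in\R$ such that
\[
\sum_p\sum_{k\ge1}\Phi\big(|f(p^k)-f(p^{k-1})\chi(p)p^{it}|\big)<\infty .
\]
\end{enumerate}
\end{thm}

\subsection{Discussion of results}
Theorem \ref{main} shows that a thick function with bounded sums satisfies \eqref{dense}. Combining it with \cite[Theorem 1.2 i), Proposition 2.2]{BPT} for irrational $\al$, and with \cite[Corollary 1.5]{KMPT} for $\al=0$, gives the following.

\begin{corollary}
Let $f:\N\to\U\cup\{0\}$ be thick and completely multiplicative. For irrational $\al$, the sum $S_f(x,\al)$ is bounded if and only if $f(n)=\chi(n)n^{it}$ for some $\chi$ and $t$. If $\sum_{n\le x}f(n)$ is bounded, then $f$ again has this form.
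\end{corollary}

\begin{remark}
Condition (b) holds if the proportion of primes up to $x$ lying in $\PP$ is at least $(\log\log x)^{-1+\ep}$ for all large $x$. For comparison, if that proportion is at most $(\log\log x)^{-1-\ep}$ for all large $x$, then $\sum_{p\in\PP}1/p$ converges.
\end{remark}

\begin{remark}
Theorem \ref{main} can be read as a dichotomy with no density hypothesis. The support of $f$ has $O(xe^{L(x)}/\log x)$ elements up to $x$, by \cite[Theorem III.3.5]{Ten}. So if $S_f(x,\al)$ is bounded and \eqref{close} fails, the support is barely denser than the primes. It has at most $x/(\log x)^{1-o(1)}$ elements up to $x$, and at most $x(\log\log x)^{O(1)}/\log x$ for arbitrarily large $x$.
\end{remark}

\begin{remark}
We expect that the divergence of $\sum_{p\in\PP}1/p$ is enough in Theorem \ref{main}, but we do not prove this; see Section \ref{sharp}.
\end{remark}

\subsection{Overview of the paper}
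\begin{itemize}
\item Section \ref{prelim} chooses the scales at which we work, and shows that products of three primes from an arbitrary set are well distributed to suitable moduli. That few characters have large sums over primes is an idea going back at least to Elliott \cite{Ell}. Deleting primes from a modulus to avoid exceptional characters is familiar from work on prime gaps, for example \cite{BFM}.
\item Section \ref{dilation} proves Theorems \ref{strings} and \ref{main}. We find many small primes $a$ for which the support has an isolated element $n_a$ near $aN$. For $r$ of them the ratios $f(n_a)/f(a)$ nearly agree, and multiplying each $n_a$ by the other $r-1$ primes brings them into one short interval. Congruences imposed on $N$ in advance make $f$ vanish on the rest of that interval. The averaging over $N$ is a form of Maier's matrix method \cite{Mai}, which Shiu \cite{Shiu} used to find strings of congruent primes. Planting zeros by the Chinese remainder theorem is part of the rotation trick of \cite{KMPT} and \cite[Lemma 3.4]{BPT}. Bringing linear forms together by multipliers is in the spirit of Heath-Brown \cite{HB}.
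\item Section \ref{ae} proves Theorem \ref{metric}, using classical Riesz products.
\item Section \ref{sharp} gives two examples and states what remains open.
\end{itemize}
We write $\|u\|$ for the distance from $u$ to $\Z$, and $q\,\|\,n$ when $q\mid n$ and $q^2\nmid n$.

\section{Lemmata on sparse sets of primes}\label{prelim}

\subsection{Choosing the scales}
Thickness is used only through the next lemma.

\begin{lemma}\label{scales}
Suppose that $f$ is thick and $Z(x)\to\infty$, and let $C\ge1$. There are arbitrarily large integers $A$ for which some $x$ has the following properties, where $K=A^Ce^{Z(x)}$.
\begin{enumerate}[label=\roman*)]
\item At least $A^{1/2}$ primes of $\PP$ lie in $[1,A]$.
\item $L(x)-L(\sqrt x)\ge A^{-1/100}$.
\item $e^{Z(x)}\ge A$.
\item At least $K$ primes of $\QQ$ lie in $(K,x^{1/K}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_{p\in\PP}1/p$ diverges, i) holds for arbitrarily large $A$. Property iv) will follow from
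\begin{equation}\label{enough}
Z(x^{1/K})\ge Z(K)+1,
\end{equation}
because each prime exceeding $K$ contributes less than $1/K$. Put $x_j=2^{2^j}$, $L_j=L(x_j)$ and $Z_j=Z(x_j)$ for $j\ge0$. Then $L_j+Z_j=j\log2+O(1)$.

Suppose first that (a) holds. Choose $\eta>0$ such that $L_j-\eta j$ is unbounded above, and fix $A$ satisfying i) with $A^{-1/100}\le\eta$. In this paragraph, implied constants may depend on $A$ and $C$. There are arbitrarily large $j$ at which $L_j-\eta j$ exceeds all its previous values, so that
\[
L_j-L_i\ge\eta(j-i)\qquad(0\le i\le j).
\]
Take $x=x_j$ for a large such $j$. Then ii) and iii) hold. Let $s=\lceil\log K/\log2\rceil$. We have $s\log2=Z_j+O(1)$, so $s\to\infty$ with $j$, and
\[
(j-s)\log2=L_j+O(1).
\]
In particular $s\le j$. As $x_{j-s}\le x^{1/K}$,
\[
Z(x^{1/K})\ge Z_{j-s}=L_j-L_{j-s}+O(1)\ge\eta s-O(1).
\]
On the other hand $Z(K)\le\log s+O(1)$, which gives \eqref{enough}.

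Now suppose that (a) fails, so that (b) holds and $Z(y)\sim\log\log y$. Let $A$ tend to infinity through values satisfying i), and put $J=\lfloor A^{1/100}\rfloor$. By (b), $L_J/\log A\to\infty$. Let $j$ maximise $L_j-j/J$ over $0\le j\le J$, and take $x=x_j$. Then $L_j\ge L_J-1$. Hence $j\ge1$, and maximality gives $L_j-L_{j-1}\ge1/J$, which implies ii). For large $A$ we have $Z(x)\ge L(x)\ge\log A$, which is iii). By \eqref{mertens},
\[
\log\log(x^{1/K})=L(x)-C\log A+O(1)\ge4\log A,
\]
so $Z(x^{1/K})\ge2\log A$. Finally $\log K\le C\log A+J+O(1)\le A$, so $Z(K)\le\log A+O(1)$. Again \eqref{enough} follows.
\end{proof}

\subsection{Products of three primes}

\begin{lemma}\label{three}
Let $x$ be large, and let $\cR$ be a set of primes in $(\sqrt x,x]$ with
\[
\sigma:=\sum_{p\in\cR}\frac1p\ge\frac1{\log x}.
\]
Let $M\le x^{1/4}$ be a positive integer. There is a set $\cE$ of $O(\sigma^{-3})$ primes such that, whenever $D\mid M$ has no prime factor in $\cE$ and $(c,D)=1$,
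\[
\sum_{\substack{p_1<p_2<p_3\text{ in }\cR\\p_1p_2p_3\equiv c\ (\mathrm{mod}\ D)}}\frac1{p_1p_2p_3}\ge\frac{\sigma^3}{24\ph(D)} .
\]
\end{lemma}

\begin{proof}
The primes of $\cR$ do not divide $M$. By the Brun--Titchmarsh inequality and partial summation, those in any one class modulo $M$ have reciprocal sum at most $c_1/\ph(M)$, with $c_1$ absolute. Writing $\Pi(\psi)=\sum_{p\in\cR}\psi(p)/p$, orthogonality gives
\begin{equation}\label{parseval}
\sum_{\psi\bmod M}|\Pi(\psi)|^2\le c_1\sigma .
\end{equation}
Call a non-principal $\psi$ exceptional if $|\Pi(\psi)|>\sigma^2/(2c_1)$. There are at most $4c_1^3\sigma^{-3}$ exceptional characters. Form $\cE$ by taking one prime factor of the conductor of each.

The non-principal characters modulo $D$ induce distinct characters modulo $M$, with the same values of $\Pi$, and none of these is exceptional. By \eqref{parseval}, the sum over all ordered triples with product $c$ modulo $D$ is therefore
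\[
\frac1{\ph(D)}\sum_{\psi\bmod D}\overline{\psi}(c)\Pi(\psi)^3
\ge\frac1{\ph(D)}\Big(\sigma^3-\frac{\sigma^2}{2c_1}\cdot c_1\sigma\Big)=\frac{\sigma^3}{2\ph(D)} .
\]
Triples with a repeated prime contribute at most $3\sigma^2x^{-1/2}\le\sigma^3/(4\ph(D))$. Discard them and divide by $6$.
\end{proof}

\section{The dilation trick}\label{dilation}

In this section $f,\al,r,\ep$ are as in Theorem \ref{strings}, and implied constants depend only on $r$.

\subsection{Setting up}
Apply Lemma \ref{scales} with $C=3r+1$, taking $A$ large in terms of $r$ and $\ep$. Write $Z=Z(x)$, so that $K=A^{3r+1}e^Z$. Property iv) implies $x\ge K^K$, and in particular $\log x\ge K$. Put
\[
w=\lceil A^{-1/10}e^Z\rceil,\qquad H=A^rw .
\]
By iii),
\begin{equation}\label{wsize}
A^{-1/10}\le we^{-Z}\le2A^{-1/10}\le1 .
\end{equation}

Divide $\R/\Z$ into $A^r$ equal arcs. One of them contains $b\al$ for at least $w+1$ integers $b\in[0,H]$. Subtracting the least of these from the others, we obtain a set $W$ of $w$ integers in $[1,H]$ with
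\begin{equation}\label{bohr}
\|b\al\|\le A^{-r}\qquad(b\in W).
\end{equation}

Let $\cA_0=\PP\cap[1,A]$, and let $\QQ_0$ consist of $\lfloor K/A\rfloor$ primes of $\QQ$ in $(K,x^{1/K}]$. Then $\sum_{q\in\QQ_0}1/q\le1$ and
\[
M:=\prod_{a\in\cA_0}a\prod_{q\in\QQ_0}q^2\le A^Ax^{2/A}\le x^{1/4}.
\]
Apply Lemma \ref{three} to this $M$ and to $\cR=\PP\cap(\sqrt x,x]$. Here $\sigma\ge A^{-1/100}$, so $|\cE|\ll A^{3/100}$. Set $\cA=\cA_0\smallsetminus\cE$ and $k=|\cA|$. Then
\begin{equation}\label{counts}
k\ge\tfrac12A^{1/2},\qquad|\QQ_0\smallsetminus\cE|\ge A^{3r-1}e^Z .
\end{equation}

For $a\in\cA$ let $W_a=\{b\in W:a\nmid b\}$. We claim that
\begin{equation}\label{mostcoprime}
\sum_{a\in\cA}|W_a|\ge\tfrac12kw .
\end{equation}
Indeed, if $\nu(b)$ is the number of $a\in\cA$ dividing $b$, then
\[
\frac1w\sum_{b\in W}2^{\nu(b)}\le\frac Hw\prod_{a\in\cA}\Big(1+\frac1a\Big)\le A^{r+1}.
\]
By convexity the mean of $\nu$ on $W$ is $O(\log A)$, which is less than $k/2$.

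\subsection{Clearing the intervals}
For a set $I\subseteq\cA$ of size $r$, write $a_I=\prod_{a\in I}a$. Consider the pairs $(I,j)$ with $1\le j\le A^{r-1}H$. Call a pair \emph{wanted} if
\[
j=b\,a_I/a\quad\text{for some }a\in I\text{ and }b\in W_a,
\]
and \emph{unwanted} otherwise. There are at most $A^{2r-1}H\le A^{3r-1}e^Z$ pairs. By \eqref{counts} we can assign distinct primes $q_{I,j}\in\QQ_0\smallsetminus\cE$ to the unwanted pairs. Let $Q$ be the product of their squares. As each $q_{I,j}$ exceeds $A$, there is a class $N_0$ modulo $Q$ such that
\[
a_IN_0+j\equiv q_{I,j}\pmod{q_{I,j}^2}
\]
for every unwanted pair.

\begin{lemma}\label{clear}
Let $N$ be a positive integer with $N\equiv N_0\pmod Q$.
\begin{enumerate}[label=\roman*)]
\item If $(I,j)$ is unwanted, then $f(a_IN+j)=0$.
\item If $a\in\cA$ and $b\in W_a$, then $aN+b$ is coprime to $aQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
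Part i) holds because $q_{I,j}\,\|\,a_IN+j$ and $f(q_{I,j})=0$. For ii), certainly $a\nmid aN+b$. Suppose that $q_{I,j}\mid aN+b$. Then $q_{I,j}\mid a_Ib-aj$. Both $a_Ib$ and $aj$ lie in $[1,A^rH]$, and $A^rH<K<q_{I,j}$, so $a_Ib=aj$. Since $a\nmid b$, this forces $a\in I$. Thus $(I,j)$ is wanted, a contradiction.
\end{proof}

\subsection{Finding isolated elements of the support}
Choose $N$ at random among the integers in $(x,x^4]$ congruent to $N_0$ modulo $Q$, with probability proportional to $1/N$. Since $Q\le x^{1/4}$, the total weight $\sum1/N$ is $\asymp(\log x)/Q$.

We place the support of $f$ between two sets. Let $\cS$ consist of the products $dp_1p_2p_3$, where $p_1<p_2<p_3$ lie in $\cR$ and $d\le\sqrt x$ is a squarefree product of primes of $\PP\smallsetminus\cA$. Let $\cT$ consist of the $n$ for which no $q\in\QQ$ satisfies $q\,\|\,n$. Then $|f|=1$ on $\cS$, and $f=0$ off $\cT$. In particular $\cS\subseteq\cT$.

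\begin{lemma}\label{lower}
For $a\in\cA$ and $b\in W_a$, we have $\P(aN+b\in\cS)\ge A^{-1/25}e^{-Z}$.
\end{lemma}

\begin{proof}
Every squarefree integer up to $\sqrt x$ is one of the above $d$ times a product of distinct primes from $\cA\cup(\QQ\cap[1,x])$. Hence
\[
\log x\ll e^Z\log A\sum_d\frac1d .
\]
Each $d$ is coprime to $aQ$, and so is $aN_0+b$ by Lemma \ref{clear}. Elements of $\cS$ have only one representation $dp_1p_2p_3$. Lemma \ref{three} with $D=aQ$ therefore gives
\[
\sum_{\substack{n\in\cS\\n\equiv aN_0+b\ (\mathrm{mod}\ aQ)}}\frac1n
\gg\frac{\log x}{e^Z\log A}\cdot\frac{A^{-3/100}}{aQ}.
\]
Any such $n$ lies in $(x^{3/2},x^{7/2}]$, and $a,b\le\log x$. So $n=aN+b$ with $N\in(x,x^4]$, $N\equiv N_0\pmod Q$ and $1/N\ge a/n$. Dividing by the total weight, the probability is $\gg A^{-3/100}e^{-Z}/\log A$. The lemma follows as $A$ is large.
\end{proof}

\begin{lemma}\label{upper}
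For $a\in\cA$ and $b\in W$,
\[
\sum_{b'\in W\smallsetminus\{b\}}\P(aN+b\in\cT,\ aN+b'\in\cT)\ll A^{1/100}we^{-2Z}.
\]
\end{lemma}

\begin{proof}
Fix $b'$ and put $\Delta=|b-b'|$. For $Y\ge x$, write the $N\in(Y,2Y]$ as $N_0+Qv$, so that $v$ runs over an interval of length $X=Y/Q\ge x^{3/4}$. We sieve by the primes $q\in\QQ$ with $q<z:=x^{1/20}$ and $q\nmid Q\Delta$. None of these equals $a$. For each of them, the conditions $q\,\|\,aN+b$ and $q\,\|\,aN+b'$ together exclude exactly $2(q-1)$ classes of $v$ modulo $q^2$.

Let $\rho$ be multiplicative with $\rho(q)=2(q-1)/q^2\le\min(1/2,2/q)$. If $d$ is a squarefree product of sieving primes, then $X\rho(d)+O(d^2)$ values of $v$ are excluded by every $q\mid d$. By Selberg's upper bound sieve \cite[Theorem 4.1]{HR}, the number of $v$ that survive is
\[
\ll X\prod_q(1-\rho(q))+\sum_{d<z^2}3^{\omega(d)}d^2
\ll X\exp\Big(-2\sum_q\frac1q\Big)+x^{1/2},
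\]
where $q$ runs over the sieving primes. The primes in $[z,x]$ and the primes dividing $Q$ have bounded reciprocal sum. Hence $\sum_q1/q\ge Z-\log(\Delta/\ph(\Delta))-O(1)$. Also $x^{1/2}\ll Xe^{-2Z}$, because $e^Z\ll\log x$. Summing over dyadic $Y$, we obtain
\[
\P(aN+b\in\cT,\ aN+b'\in\cT)\ll e^{-2Z}\Big(\frac\Delta{\ph(\Delta)}\Big)^2 .
\]
Put $\kappa=100r$. H\"older's inequality and the standard bound $\sum_{\Delta\le H}(\Delta/\ph(\Delta))^{2\kappa}\ll_\kappa H$ show that the sum of $(\Delta/\ph(\Delta))^2$ over $b'$ is
\[
\ll w^{1-1/\kappa}H^{1/\kappa}=wA^{1/100}.\qedhere
\]
\end{proof}

\subsection{Applying the dilation trick}

\begin{proof}[Proof of Theorem \ref{strings}]
Given $N$, call $a\in\cA$ \emph{good} if there is $b_a\in W_a$ such that $n_a:=aN+b_a\in\cS$, while $aN+b\notin\cT$ for all other $b\in W_a$. Since $\cS\subseteq\cT$,
\[
\Ind_{a\text{ good}}\ge\sum_{b\in W_a}\Ind_{\cS}(aN+b)-\sum_{\substack{b,b'\in W_a\\b\ne b'}}\Ind_{\cT}(aN+b)\Ind_{\cT}(aN+b').
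\]
By \eqref{mostcoprime} and Lemmas \ref{lower} and \ref{upper}, the expected number of good primes is at least
\[
\tfrac12kA^{-1/25}we^{-Z}-O\big(kA^{1/100}w^2e^{-2Z}\big).
\]
By \eqref{wsize} and \eqref{counts}, this is at least
\[
k\big(\tfrac12A^{-0.14}-O(A^{-0.19})\big)\ge A^{1/3}.
\]
Fix an $N$ with at least $A^{1/3}$ good primes. The ratios $f(n_a)/f(a)$ lie on $\U$. Dividing $\U$ into $\lceil A^{1/4}\rceil$ equal arcs, we find a set $I$ of $r$ good primes whose ratios are within $O(A^{-1/4})$ of one another.

Consider the integers $n=a_IN+j$ with $1\le j\le A^{r-1}H$. If $(I,j)$ is unwanted, then $f(n)=0$ by Lemma \ref{clear}. Otherwise
\[
n=\frac{a_I}a(aN+b)\qquad\text{with }a\in I,\ b\in W_a .
\]
If $b\ne b_a$, then $q\,\|\,aN+b$ for some $q\in\QQ$. As $q\nmid a_I$, we again get $f(n)=0$.

There remain the integers $m_a=n_aa_I/a$ for $a\in I$. Each $n_a$ is coprime to $a_I$, by the definition of $\cS$. So $m_a$ is divisible by every prime of $I$ except $a$, and these $r$ integers are distinct. Moreover
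\[
f(m_a)\e(m_a\al)=f(a_I)\e(a_IN\al)\cdot\frac{f(n_a)}{f(a)}\cdot\e\Big(\frac{a_I}ab_a\al\Big).
\]
The first factor has modulus $1$ and is independent of $a$. The last is $1+O(1/A)$, by \eqref{bohr} and $a_I/a\le A^{r-1}$. The $r$ values are thus within $O(A^{-1/4})$ of one another, and this is less than $\ep$ for large $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{dense} failed, Theorem \ref{strings} with $\ep=1/2$ would give, for every $r$, an interval on which the sum of $f(n)\e(n\al)$ has modulus at least $r/2$. So \eqref{dense} holds, and Theorem A i) gives \eqref{close}. Each prime of $\QQ$ not dividing the modulus of $\chi$ contributes at least $1$ to \eqref{close}, so $\QQ$ is finite.
\end{proof}

\section{A result for almost all \texorpdfstring{$\al$}{alpha}}\label{ae}

\subsection{Statement of results}
In this section $q$ denotes a prime power. We deduce Theorem \ref{metric} from the following case, in which no character is present.

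\begin{prop}\label{model}
Let $h$ be multiplicative with $\sum_d|h(d)|<\infty$ and $|h(q)|\le2$. Suppose that $h$ is supported either on the powers of one prime or on the integers coprime to $6$. Let $g=1*h$, and suppose that there are $B>0$ and a set $E\subseteq[0,1]$ of positive measure such that
\begin{equation}\label{interval}
\Big|\sum_{0\le j<J}g(n+j)\e(j\al)\Big|\le B\qquad(n,J\in\N,\ \al\in E).
\end{equation}
Then $\sum_q\Phi(|h(q)|)<\infty$.
\end{prop}

The function $\Phi$ is increasing and subadditive, and $\Phi(uv)\le u\Phi(v)+v\Phi(u)$. The last inequality shows that, for multiplicative $\gamma\ge0$,
\begin{equation}\label{leibniz}
\Phi(\gamma(\ell))\le\sum_{\substack{q\mid\ell\\(q,\ell/q)=1}}\Phi(\gamma(q))\gamma(\ell/q)\qquad(\ell>1).
\end{equation}
We also use the elementary bound
\begin{equation}\label{integral}
\int_0^1\min\Big(1,\frac u{\|\ell\al\|}\Big)d\al\ll\Phi(u)\qquad(\ell\in\N,\ u\ge0).
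\end{equation}

For irrational $\al$, write $d\al=a_d+\theta_d$ with $a_d\in\Z$ and $|\theta_d|<1/2$, and put $\xi_d=a_d/d$. Call $d$ \emph{reduced} if $(a_d,d)=1$. For a finite set $\Gamma$ of prime powers, with weights $\gamma(q)\ge0$, let
\[
U_\Gamma(\al)=\sum_{\substack{q\in\Gamma\\q\text{ reduced}}}\frac{\gamma(q)}{\|q\al\|}.
\]

\subsection{Technical lemmas}
Given $h$ as in Proposition \ref{model}, put
\[
G(\ell)=\sum_{v\ge1}\frac{h(\ell v)}v,\qquad G_p(k)=\sum_{j\ge0}\frac{h(p^{k+j})}{p^j},
\]
and let $\gamma$ be multiplicative with $\gamma(p^k)=|G_p(k)|$ for $k\ge1$. Then
\begin{equation}\label{gamma}
\sum_q\gamma(q)<\infty,\qquad|h(p^k)|\le\gamma(p^k)+\gamma(p^{k+1}),\qquad|G(\ell)|\asymp_h\gamma(\ell)\quad(\ell>1).
\end{equation}
The last relation is an equality if only one prime is involved. Otherwise it follows from
\[
|G(\ell)|=\gamma(\ell)\prod_{p\nmid\ell}|G_p(0)|,
\]
since $\sum_p|G_p(0)-1|<\infty$ and $|G_p(0)|\ge1-2/(p-1)\ge1/2$ for $p\ge5$.

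\begin{lemma}\label{riesz}
Under the hypotheses of Proposition \ref{model}, there is a set $E_0\subseteq E\smallsetminus\Q$ of positive measure with the following property. Let $\Gamma$ be a finite set of prime powers exceeding $2$, whose exponents all have the same parity. Let $\Gamma^*$ be the set of products of two or more pairwise coprime elements of $\Gamma$. Then
\[
U_\Gamma(\al)\ll1+\sum_{\ell\in\Gamma^*}\frac{\gamma(\ell)}{\|\ell\al\|}\qquad(\al\in E_0),
\]
with a constant independent of $\Gamma$ and $\al$.
\end{lemma}

\begin{proof}
Let $\al\in E$ be irrational, and write $\E$ for the mean value over $n\in\N$. Let $R\ge0$ be periodic with $\E R=1$. For $\xi\in\Q/\Z$ put $\widehat R(\xi)=\E R(n)\e(-\xi n)$. This has finite support and modulus at most $1$, and
\[
\E R(n)g(n+j)=\sum_d\frac{h(d)}d\sum_{d\xi=0}\widehat R(\xi)\e(-\xi j).
\]
Multiply by $\e(j\al)$, sum over $0\le j<J$, and take the mean value over $J$. By \eqref{interval},
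\[
\Big|\sum_dh(d)\,\E R(n)\Psi_d(n)\Big|\le B,\qquad\text{where}\quad
\Psi_d(n)=\frac1d\sum_{d\xi=0}\frac{\e(-\xi n)}{1-\e(\al-\xi)} .
\]
Let $j\in[0,d)$ satisfy $d\mid n+j$. Expanding each fraction as a geometric sum of length $d$ gives
\[
\Psi_d(n)=\frac{\e(j\al)}{1-\e(d\al)}=\frac{\e(-\xi_dn)\e(\theta_dj/d)}{1-\e(\theta_d)}=-\frac{\e(-\xi_dn)}{2\pi i\theta_d}+O(1).
\]
As $\sum_d|h(d)|$ converges, it follows that $\sum_dh(d)\widehat R(\xi_d)/\theta_d\ll1$. This sum is finite, because $\xi_d\to\al$.

Each $d$ is uniquely of the form $\ell v$ with $\ell$ reduced and $v|\theta_\ell|<1/2$, and then $\xi_d=\xi_\ell$ and $\theta_d=v\theta_\ell$. So the last sum equals
\[
\sum_{\ell\text{ reduced}}\frac{\widehat R(\xi_\ell)}{\theta_\ell}\sum_{v<1/(2|\theta_\ell|)}\frac{h(\ell v)}v .
\]
Completing the inner sums to $G(\ell)$ costs
\[
\ll\sum_{\ell,v}|h(\ell v)|\,v^{-1/2}\|\ell\al\|^{-1/2}.
\]
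This is integrable in $\al$, since
\[
\sum_d|h(d)|\sum_{v\mid d}v^{-1/2}\le\prod_p\Big(1+4\sum_{k\ge1}|h(p^k)|\Big)<\infty.
\]
Choose $E_0\subseteq E\smallsetminus\Q$ of positive measure on which both this error and $1/\|\al\|$ are bounded. Then, uniformly in $R$,
\begin{equation}\label{resonant}
\sum_{\substack{\ell>1\\\ell\text{ reduced}}}\frac{G(\ell)\widehat R(\xi_\ell)}{\theta_\ell}\ll1\qquad(\al\in E_0).
\end{equation}

Now choose $z_q\in\U$ with $z_qG(q)/\theta_q\ge0$, and take
\[
R(n)=\prod_{\substack{q\in\Gamma\\q\text{ reduced}}}\big(1+\operatorname{Re}(z_q\e(\xi_qn))\big).
\]
The frequencies in the expanded product are $\sum_q\delta_q\xi_q$ with $\delta_q\in\{0,\pm1\}$. The denominator of such a frequency is the least common multiple of the $q$ with $\delta_q\ne0$. Hence $\E R=1$, and only $\ell\in\Gamma\cup\Gamma^*$ contribute to \eqref{resonant}.

Suppose that one of these frequencies equals $\xi_q$, where $q=p^k\in\Gamma$ is reduced. Then it involves only powers of $p$, and the largest is $q$. The others have a sum with denominator at most $\max(1,q/p^2)$, by the parity condition. The denominator of $2\xi_q$ is larger than this, as $q>2$, so $\delta_q\ne-1$. Thus $\delta_q=1$ and all the other $\delta_{q'}$ vanish. Therefore $\widehat R(\xi_q)=z_q/2$, and the lemma follows from \eqref{resonant} and \eqref{gamma}.
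\end{proof}

\begin{lemma}\label{fejer}
Let $E'\subseteq[0,1]\smallsetminus\Q$ have measure $|E'|\ge\eta>0$. Let $\Gamma$ be a finite set of prime powers, with arbitrary weights $\gamma(q)>0$ of sum at most $1$. Then, for an absolute constant $c>0$,
\[
\sup_{\al\in E'}U_\Gamma(\al)\ge c\sum_{q\in\Gamma}\Phi(\gamma(q))-O_\eta(1).
\]
\end{lemma}

\begin{proof}
The Fej\'er kernel $F_N(\theta)=\sum_{|n|<N}(1-|n|/N)\e(n\theta)$ satisfies
\[
0\le F_N(\theta)\le\min\big(N,(4N\|\theta\|^2)^{-1}\big).
\]
For $q$ a power of $p$, put
\[
V_{q,N}(\al)=\frac1q\sum_{\substack{a\bmod q\\p\nmid a}}F_{Nq}\Big(\al-\frac aq\Big)=F_N(q\al)-\frac1pF_{Np}\Big(\frac qp\al\Big).
\]
Let $\mathcal D_q$ be the set of $N\in\{1,2,4,\dots\}$ with $N\le\gamma(q)^{-1/8}$, so that $\gamma(q)|\mathcal D_q|\asymp\Phi(\gamma(q))$. Set
\[
V=\sum_{q\in\Gamma}\gamma(q)\sum_{N\in\mathcal D_q}V_{q,N}.
\]
With $y=q\|\al-a/q\|$, the sum of $q^{-1}F_{Nq}(\al-a/q)$ over $N\in\mathcal D_q$ is $\ll\min(y^{-1},y^{-2})$. The classes $a\not\equiv a_q$ contribute $O(1)$ in total, and $a_q$ occurs only if $q$ is reduced. Hence
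\begin{equation}\label{Vupper}
V(\al)\ll1+U_\Gamma(\al).
\end{equation}

Let $c_n=|\int_{E'}\e(n\al)d\al|$, so that $\sum_nc_n^2\le1$. The integral of $p^{-1}F_{Np}(q\al/p)$ over $E'$ is at most $1/p$, which is at most $|E'|/2$ if $p\ge2/\eta$. For smaller $p$, and for $F_N(q\al)$, we expand in Fourier series. This gives
\[
\int_{E'}V_{q,N}\ge\frac{|E'|}2-2\sum_{1\le n<N}c_{nq}-\Ind_{p<2/\eta}\sum_{1\le n<Np}c_{nq/p}.
\]
We multiply by $\gamma(q)$ and sum over $N\in\mathcal D_q$ and $q\in\Gamma$. A given $n$ occurs in the error terms only if $\gamma(q)\ll_\eta n^{-8}$, and $|\mathcal D_q|\ll\gamma(q)^{-1/8}$. By Cauchy--Schwarz in $q$, applied separately for each $p<2/\eta$ in the second error term, the contribution of $n$ is
\[
\ll_\eta\Big(\sum_{q:\gamma(q)\ll_\eta n^{-8}}\gamma(q)^{7/4}\Big)^{1/2}\ll_\eta n^{-3}.
\]
So the mean of $V$ over $E'$ is at least $\frac12\sum_q\gamma(q)|\mathcal D_q|-O_\eta(1)$. Comparison with \eqref{Vupper} completes the proof.
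\end{proof}

\subsection{Proof of Theorem \ref{metric}}

\begin{proof}[Proof of Proposition \ref{model}]
By \eqref{gamma} and subadditivity, it suffices to show that $\sum_q\Phi(\gamma(q))$ converges. Suppose not. Then it diverges over the prime powers whose exponents have one fixed parity. Since $\sum_q\gamma(q)$ converges, for every large $T$ there is a set $\Gamma$ as in Lemma \ref{riesz}, on which $\gamma>0$, such that
\[
T\le\sum_{q\in\Gamma}\Phi(\gamma(q))\le2T,\qquad\sum_{q\in\Gamma}\gamma(q)\le T^{-2}.
\]
By \eqref{leibniz},
\[
\sum_{\ell\in\Gamma^*}\Phi(\gamma(\ell))\le2T\big(\exp(T^{-2})-1\big)\ll1/T .
\]
By \eqref{integral}, we therefore have $\sum_{\ell\in\Gamma^*}\gamma(\ell)/\|\ell\al\|\le1$ outside a set of measure $O(1/T)$. Lemma \ref{riesz} now bounds $U_\Gamma$, independently of $T$, on a set of measure at least $|E_0|/2$. For large $T$ this contradicts Lemma \ref{fejer}.
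\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Assume iii), and write $f=(\chi(n)n^{it})*h$. Then $\sum_q\Phi(|h(q)|)$ converges, and so does $\sum_d|h(d)|$. By \eqref{leibniz}, $\sum_d\Phi(|h(d)|)<\infty$, and Theorem A iii) gives ii). Trivially ii) implies i).

Assume i). There are $B$ and a set $E$ of positive measure such that $|S_f(x,\al)|\le B$ for all $x$ and all $\al\in E$. By Theorem \ref{main} and Theorem A ii), \eqref{ell1} holds for some $t$ and some $\chi$, of modulus $m$ say. For $p\mid m$ the terms of \eqref{ell1} are $|f(p^k)|\in\{0,1\}$. Only finitely many of them are non-zero, so these primes contribute a finite amount to iii).

Let $f_0(n)=f(n)n^{-it}$. For $p\nmid m$, let $g_p(n)=f_0(p^k)\overline\chi(p^k)$, where $p^k$ is the exact power of $p$ dividing $n$. Writing $n=n_1n_2$, with $n_2$ the largest divisor of $n$ coprime to $m$, we have
\[
f_0(n)=f_0(n_1)\chi(n_2)\prod_{p\nmid m}g_p(n).
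\]
The factor $f_0(n_1)\chi(n_2)$ is periodic modulo a power of $m$, because $f(p^k)=0$ for $p\mid m$ and large $k$. By \eqref{ell1}, each $g_p$ extends continuously to the $p$-adic integers $\Z_p$, and the product converges uniformly. So $f_0$ extends continuously to $\widehat\Z=\prod_p\Z_p$.

Any point of $\widehat\Z$ is a limit of integers $n\to\infty$, and $(n+j)^{it}/n^{it}\to1$ for fixed $j$. Hence
\begin{equation}\label{profinite}
\Big|\sum_{0\le j<J}f_0(n+j)\e(j\al)\Big|\le2B\qquad(n\in\widehat\Z,\ J\in\N,\ \al\in E).
\end{equation}

Let $\Sigma$ be one of $\{2\}$, $\{3\}$, $\{p:p\ge5\}$, with the primes dividing $m$ removed. Write $f_0=\psi g$ with $g=\prod_{p\in\Sigma}g_p$. Here $\psi$ is a continuous function on $\prod_{p\notin\Sigma}\Z_p$ with $\psi(1)=1$. So this group has a character $\e(\beta n)$, with $\beta\in\Q$, such that
\[
\lambda:=\int\psi(n)\e(\beta n)\,dn\ne0.
\]
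Multiply the sum in \eqref{profinite} by $\e(\beta n)$ and integrate over the coordinates outside $\Sigma$. This shows that $g$ satisfies \eqref{interval} on $E-\beta$, taken modulo $1$, with bound $2B/|\lambda|$.

Finally, $g=1*h$ for a multiplicative $h$ supported on products of primes of $\Sigma$, with
\[
|h(p^k)|=|f(p^k)-f(p^{k-1})\chi(p)p^{it}|\qquad(p\in\Sigma).
\]
Proposition \ref{model} shows that the primes of $\Sigma$ contribute a finite amount to iii). Adding the three choices of $\Sigma$ completes the proof.
\end{proof}

\section{Sharpness of main results}\label{sharp}

The condition in Theorem \ref{metric} is strictly stronger than \eqref{ell1}. Take $f(p^k)=\exp(i/(p\log p))$ for all $p$ and all $k\ge1$. Then \eqref{ell1} holds with $\chi=1$ and $t=0$, but the sum in Theorem \ref{metric} iii) is comparable to $\sum_p1/p$. Any pair $(\chi,t)$ satisfying \eqref{ell1} has $\chi$ principal and $t=0$, so no other choice helps. Thus $S_f(x,\al)$ is unbounded for almost all $\al$. We do not know a necessary and sufficient condition for general multiplicative $f$ at a single irrational $\al$.

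Some hypothesis on the support is needed in Theorem \ref{main}, whatever $\al$ is. Let
\[
f(2^k)=(-1)^k\e(\al-2^k\al)\qquad(k\ge0),
\]
and let $f$ vanish elsewhere. This function is multiplicative and has $|S_f(x,\al)|\le1$, but \eqref{close} fails. We expect the following to be true.

\begin{conjecture}
Theorem \ref{main} holds for every multiplicative $f:\N\to\U\cup\{0\}$ with $\sum_{p:f(p)\ne0}1/p=\infty$.
\end{conjecture}

Our argument stops short of this for a specific reason. We clear about $A^{O(r)}e^{Z(x)}$ positions, with one prime each, and the product of these primes must stay below a small power of $x$. This requires $e^{L(x)}\ge A^{O(r)}$. When $L$ grows slowly and regularly, Lemma \ref{scales} ii) forces $A$ to be at least a power of $\log\log x$. Together these constraints give the threshold $\log\log\log x$ in condition (b).

\end{document}
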